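\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\ket}[1]{\vert#1\rangle}
\newcommand{\bra}[1]{\langle#1\vert}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\dz}[1]{\|#1\|_{\mathbb Z}}

\begin{document}

\title{Exact localization in two-dimensional alternate quantum walks with time-dependent coin operations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Time-dependent coin operations are an inexpensive way to control multi-dimensional quantum walks. Di Franco and Paternostro observed numerically that a phase growing linearly in time, applied along one axis, holds a two-dimensional alternate walker near the origin. They left open whether the effect is transient. Here, we solve this model exactly. For almost every phase, the walker is trapped completely and forever. In general, the trapped fraction is $(2/\pi)\arcsin e^{-\beta}$, where $\beta$ measures how well the phase, in units of $2\pi$, is approximated by rationals. For a rational value with denominator $q\ge3$, the return probability decays as $t^{-2/q}$. The solution rests on an explicit diagonalization of the one-dimensional electric walk, which replaces the known almost-everywhere localization theorem by a necessary and sufficient condition. We finally discuss imperfect coins, higher dimensions, a superdiffusive tail that coexists with the trapping, and possible experimental tests.
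\end{abstract}

\maketitle

Quantum walks on two-dimensional lattices have been realized with photons~\cite{Schreiber,Jeong}, and walks in artificial electric fields with single atoms~\cite{Genske}. In such experiments it pays to keep the coin small. The alternate quantum walk~\cite{AQW} needs only one qubit, which steers the walker along the two axes in turn. However, it lacks the localization displayed by the Grover walk with its four-level coin~\cite{Inui}. Di Franco and Paternostro~\cite{DP} found that a step-dependent phase gate produces a strong localization-like effect, most pronounced when the gate precedes only one of the two movements. Their simulations could not decide whether the walker eventually escapes.

On the theoretical side, a coin phase linear in time is known to be equivalent to a static electric field~\cite{Banuls,Revivals}. In one dimension, rational fields give revivals followed by ballistic motion, while certain extremely well approximable fields give singular continuous spectrum~\cite{Cedzich13}. Cedzich and Werner proved Anderson localization for almost every field~\cite{CW} (see also Ref.~\cite{Kruger}). Their argument discards an unspecified null set, so it does not decide any given field. A result for all Diophantine fields was announced in Ref.~\cite{Yang22}, and optimal velocity bounds are known for rational ones~\cite{ACS}. In two dimensions, Bru {\it et al.}~\cite{Bru} derived dispersion relations for rational fields. They also found numerically that conical intersections of the bands spoil the trapping, and that unequal coins restore it. To our knowledge, permanent localization has not been proved for the two-dimensional walk, and the exact boundary of the localized regime has not been found even on the line.

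In this paper we settle both questions. We show that a gauge transformation reduces the one-dimensional eigenvalue problem to a scalar equation, which can be solved explicitly. The eigenvalues turn out not to depend on the coin, and for this reason a phase acting along one axis confines the walker along both. After introducing the model and stating the main result, we solve the problem on the line and then return to the plane. We next consider imperfections and the spreading of the distribution, and close with experimental implications.

Let us consider the Hilbert space with basis $\ket{x,y,c}$, where $(x,y)\in\mathbb Z^2$ is the position and $c\in\{0,1\}$ the coin state. The shift $\hat S_x$ decreases $x$ by one if $c=0$ and increases it by one if $c=1$, and $\hat S_y$ does the same for $y$. With $\hat H$ the Hadamard gate and $\hat P_\phi(t)=e^{-i\phi t\sigma_z/2}$, step number $t=1,2,\dots$ is
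\begin{equation}
\hat U_t=\hat S_y\hat H\hat S_x\hat P_\phi(t)\hat H .
\end{equation}
This is the case $\phi_x=\phi$, $\phi_y=0$ of Ref.~\cite{DP}. The walker starts at the origin with an arbitrary coin state. We write ${\cal P}_t({\bf r})$ for its position distribution and $P(t)={\cal P}_t({\bf 0})$ for the return probability, which vanishes for odd $t$. The limiting average return probability and the trapped fraction are
\begin{align}
\bar P_\infty&=\lim_{T\to\infty}\frac1T\sum_{n=1}^TP(2n),\\
{\cal T}&=\lim_{R\to\infty}\lim_{T\to\infty}\frac1T\sum_{t=1}^T\sum_{|{\bf r}|\le R}{\cal P}_t({\bf r}).
\end{align}

We set $\eta=\phi/2$ and $\alpha=\phi/2\pi$. Denoting by $\dz{\cdot}$ the distance to the nearest integer, we define
\begin{equation}
\beta=\limsup_{l\to\infty}\frac1l\ln\frac1{\dz{l\alpha}},
\end{equation}
with $\beta=\infty$ for rational $\alpha$. Almost every $\alpha$, and in particular every Diophantine one, has $\beta=0$. For functions of an angle, $\av{\cdot}$ is the average over a period, and $\|\cdot\|_2$, $\|\cdot\|_4$ are the corresponding norms. For irrational $\alpha$ and $0\le\rho<1$, let
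\begin{equation}
{\cal S}(\rho)=\sum_{l\ge1}\frac{\rho^{2l}}{l^2\sin^2l\eta},\qquad
h(\kappa)=\sum_{l\ge1}\frac{\rho^l\cos l\kappa}{l\sin l\eta}.
\end{equation}
Since $2\dz{l\alpha}\le|\sin l\eta|\le\pi\dz{l\alpha}$, the root test shows that ${\cal S}$ is finite for $\rho<e^{-\beta}$ and infinite for $\rho>e^{-\beta}$. When it is finite, $h$ is a real, even, square-integrable function. The coefficients
\begin{equation}
j_m(\rho)=\av{e^{-im\kappa}e^{ih(\kappa)}}
\end{equation}
then satisfy $j_{-m}=j_m$ and $\sum_m|j_m|^2=1$. Our main result is the following.

{\it Theorem 1.--} For every $\phi$ and every initial coin state:

(i) $P(2n)=A_n^2$, where, with $\rho=|\cos\theta|$,
\begin{equation}
A_n=\int_0^{2\pi}\!\frac{d\theta}{2\pi}\int_0^{2\pi}\!\frac{d\kappa}{2\pi}
\prod_{s=0}^{n-1}\frac{1-\rho e^{i(\kappa+s\phi)}}{1-\rho e^{-i(\kappa+s\phi)}}.
\label{exact}
\end{equation}

(ii) With $I=\{\theta\in[0,2\pi):|\cos\theta|<e^{-\beta}\}$,
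\begin{gather}
{\cal T}=\frac2\pi\arcsin e^{-\beta},\label{trapped}\\
\bar P_\infty=\sum_{m\in\mathbb Z}w_m^2,\qquad
w_m=\int_I\frac{d\theta}{2\pi}\,\big|j_m(|\cos\theta|)\big|^2.\label{limit}
\end{gather}
In particular, $\bar P_\infty>0$ if and only if $\beta<\infty$. If $\beta=0$, then $\sup_t\sum_{|{\bf r}|>R}{\cal P}_t({\bf r})\to0$ as $R\to\infty$.

(iii) If $\alpha=p/q$ in lowest terms and $q\ge3$, then for even $t\to\infty$
\begin{equation}
P(t)\sim\left[\frac{2\,\Gamma(1+\frac1{2q})}{\pi\,\Gamma(1-\frac1{2q})}\right]^2\left(\frac{2q}{t}\right)^{2/q}.
\label{rational}
\end{equation}

The value $\phi=19\pi/25$ singled out in Ref.~\cite{DP} has $q=50$. At exactly that value the effect is therefore transient, with $P(t)\propto t^{-1/25}$. Asymptotically, halving the return probability takes $2^{25}$ times as many steps. For almost every nearby value the localization is permanent.

To prove the theorem, let us first remove the time dependence, as in Refs.~\cite{Banuls,Revivals}. With $\hat F=e^{i\eta\hat x}$ we have $\hat S_x\hat P_\phi(t)=\hat F^t\hat S_x\hat F^{-t}$, and hence
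\begin{equation}
\hat U_t\cdots\hat U_1=\hat F^t\hat H\hat W^t\hat H,\qquad
\hat W=\hat H\hat S_y\hat H\hat S_x\hat F^{-1}.
\label{static}
\end{equation}
The factor $\hat F^t\hat H$ does not affect the position distribution, and the initial coin state is arbitrary, so it suffices to study $\hat W$. We use the Fourier transform $\sum_{x,y}\psi(x,y)e^{-ikx-i\theta y}$. The momentum $\theta$ is conserved, and at fixed $\theta$ the operator $\hat W$ is a one-dimensional electric walk,
\begin{equation}
\hat W_C=C\hat S_x\hat F^{-1},\qquad
C=\begin{pmatrix}a&b\\-\bar b&\bar a\end{pmatrix}\in SU(2),
\end{equation}
with $a=\cos\theta$ and $b=i\sin\theta$. We solve it for a general coin.

{\it Theorem 2.--} Let $\alpha$ be irrational and $\rho=|a|<1$. If ${\cal S}(\rho)<\infty$, then $\hat W_C$ has an orthonormal basis of eigenvectors $\Psi_{m,\pm}$, $m\in\mathbb Z$, with eigenvalues and weights
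\begin{gather}
\lambda_{m,\pm}=\pm i\,e^{-i\eta(m+1/2)},\label{eigenvalues}\\
|\langle x,1\ket{\Psi_{m,\pm}}|^2=|\langle x+1,0\ket{\Psi_{m,\pm}}|^2=\tfrac12|j_{x-m}|^2.\label{weights}
\end{gather}
If ${\cal S}(\rho)=\infty$, then $\hat W_C$ has no eigenvector.

For irrational fields and $0<|a|<1$, Ref.~\cite{CW} shows that there is no absolutely continuous spectrum and that the Lyapunov exponent is $L=\ln(1/|a|)$. The spectrum is thus pure point for $L>\beta$ and purely singular continuous for $L<\beta$. The convergence of ${\cal S}$ also decides the critical case $L=\beta$. For $L>\beta$ the eigenvectors decay exponentially, because $h$ is analytic for $|{\rm Im}\,\kappa|<L-\beta$. Thresholds of this form are known for the almost Mathieu operator~\cite{AYZ} and its unitary analogue~\cite{Yang26}.

The key step of the proof is a gauge in which the field acts on one coin component only. (A different quadratic gauge is used in Ref.~\cite{CW} to relate the walk to skew-shift matrices.) The resulting scalar equation is of the type that solves the linear kicked rotor and the Maryland model~\cite{Maryland}, and we treat it by Fourier series, as is done there.

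{\it Proof of Theorem 2.--} Write $\psi_c(x)=e^{i\eta x(x+1)/2}\chi_c(x)$. In terms of $\chi$, the operator $\hat S_x\hat F^{-1}$ produces the components $\chi_0(x+1)$ and $e^{-i\eta(2x-1)}\chi_1(x-1)$. If $u_c(k)$ is the Fourier transform of $\chi_c$, the eigenvalue equation becomes
\begin{equation}
\lambda\begin{pmatrix}u_0\\u_1\end{pmatrix}=C\begin{pmatrix}e^{ik}u_0\\D\end{pmatrix},\quad
D=e^{-i(k+\eta)}u_1(k+\phi).
\end{equation}
Put $\zeta=e^{ik}/\lambda$ and $\kappa=k-\arg\lambda+\arg a$, so that $a\zeta=\rho e^{i\kappa}$ (we take $\arg0=0$). The first row gives $\lambda(1-a\zeta)u_0=bD$. Inserting this in the second gives $\lambda(1-a\zeta)u_1=(\bar a-\zeta)D$. The eigenvalue equation is therefore equivalent to
\begin{align}
u_0(k)&=\frac{b}{\bar a-\zeta}\,u_1(k),\label{first}\\
u_1(k+\phi)&=-\lambda^2e^{i\eta}e^{-2i\gamma_\rho(\kappa)}u_1(k),\label{scalar}
\end{align}
where
\begin{equation}
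\gamma_\rho(\kappa)=\sum_{l\ge1}\frac{\rho^l}{l}\sin l\kappa,\qquad
e^{-2i\gamma_\rho}=\frac{1-\rho e^{i\kappa}}{1-\rho e^{-i\kappa}}.
\end{equation}
The factor in Eq.~(\ref{first}) is bounded, so only Eq.~(\ref{scalar}) has to be solved.

Suppose that ${\cal S}(\rho)<\infty$. Comparing Fourier coefficients, we find $h(\kappa+\eta)-h(\kappa-\eta)=-2\gamma_\rho(\kappa)$. Hence
\begin{equation}
u_1(k)=2^{-1/2}e^{-imk}e^{ih(\kappa-\eta)}
\label{solution}
\end{equation}
solves Eq.~(\ref{scalar}) when $-\lambda^2e^{i\eta}=e^{-im\phi}$, that is, for $\lambda=\lambda_{m,\pm}$. This defines $\Psi_{m,\pm}$ and gives Eq.~(\ref{weights}) for $c=1$. As $C$ is unitary, any eigenvector obeys
\[
|\psi_0(x)|^2+|\psi_1(x)|^2=|\psi_0(x+1)|^2+|\psi_1(x-1)|^2 .
\]
Thus $|\psi_0(x+1)|^2-|\psi_1(x)|^2$ is constant in $x$, and it vanishes because it is summable. This completes Eq.~(\ref{weights}) and shows that the $\Psi_{m,\pm}$ are normalized. They are orthogonal because their eigenvalues are distinct. Finally, Eq.~(\ref{weights}) gives $\sum_{m,\pm}|\langle x,c\ket{\Psi_{m,\pm}}|^2=1$ for every $x$ and $c$, so they are complete.

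Conversely, suppose that an eigenvector exists. We show that ${\cal S}(\rho)<\infty$, in the spirit of Herman's regularity theorem for lacunary series~\cite{Herman}. Define
\begin{align}
\Sigma_n(\kappa)&=-2\sum_{s=0}^{n-1}\gamma_\rho(\kappa+s\phi)\label{sigma}\\
&=-\sum_{l\ge1}f_l(n)\sin\big(l[\kappa+(n-1)\eta]\big),\nonumber
\end{align}
where $f_l(n)=2\rho^l\sin(nl\eta)/(l\sin l\eta)$. Since $\Sigma_n$ is odd about a point, $\av{e^{i\Sigma_n}}=\av{\cos\Sigma_n}$. By Eq.~(\ref{scalar}), $|u_1|$ is invariant under an irrational rotation and hence constant. It is nonzero by Eq.~(\ref{first}), so we may take $|u_1|=1$. Iterating Eq.~(\ref{scalar}) gives $|\av{\bar u_1(k)u_1(k+n\phi)}|=|\av{\cos\Sigma_n}|$. Translations are continuous in $L^2$, and therefore
\begin{equation}
|\av{\cos\Sigma_n}|\to1\quad\text{as}\quad\dz{n\alpha}\to0 .
\label{rigid}
\end{equation}

We need four facts about the convergents $p_i/q_i$ of $\alpha$~\cite{Khinchin}. First, $q_{i+2}\ge2q_i$. Second, the errors $\delta_i=q_i\alpha-p_i$ alternate in sign and decrease in modulus to zero. Third, $\dz{l\alpha}\ge\dz{q_i\alpha}$ for $0<l<q_{i+1}$. Fourth, if $\dz{l\alpha}<1/(2l)$, then $l=\nu q_i$ and $\dz{l\alpha}=\nu\dz{q_i\alpha}$ for some integers $\nu$ and $i$. We also use $|\sin\nu z|\le\nu|\sin z|$.

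Split the frequencies $l$ in Eq.~(\ref{sigma}) into three classes. The first consists of the $q_i$, which form two sequences with successive ratios at least 2. For a trigonometric series supported on such a sequence, the $L^4$ norm is at most an absolute constant times the $L^2$ norm~\cite{Zygmund}. The second class consists of the other $l$ with $\dz{l\alpha}\ge1/(2l)$. For these, $|f_l(n)|\le2\pi l\rho^l\dz{n\alpha}$. The remaining frequencies are $l=\nu q_i$ with $\nu\ge2$ and $|\sin l\eta|\ge|\sin q_i\eta|$, so that
\[
|f_l(n)|\le\rho^{l-q_i}|f_{q_i}(n)|\le\sqrt2\,\rho^{l/2}\|\Sigma_n\|_2 .
\]
The last two bounds are summable in $l$. We conclude that
\begin{equation}
\|\Sigma_n\|_4\le K\big(\|\Sigma_n\|_2+\dz{n\alpha}\big),
\label{four}
\end{equation}
with $K$ independent of $n$.

Fix $0<\epsilon<1/2$ with $(2K)^4\epsilon^2\le1$. Suppose that $\dz{n\alpha}\le\epsilon\le\|\Sigma_n\|_2\le2\epsilon$. Then Eq.~(\ref{four}) and $1-z^2/2\le\cos z\le1-z^2/2+z^4/24$ give $0<\av{\cos\Sigma_n}\le1-\epsilon^2/3$. By Eq.~(\ref{rigid}), there is thus an $\epsilon'>0$ such that
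\begin{equation}
\dz{n\alpha}\le\epsilon'\quad\Longrightarrow\quad\|\Sigma_n\|_2\notin[\epsilon,2\epsilon].
\label{window}
\end{equation}

Next, $|f_l(q_i)|\le2\rho^l$ for all $l$. For $l<q_{i+1}$ this follows from $|\sin q_il\eta|\le l|\sin q_i\eta|\le l|\sin l\eta|$, and for $l\ge q_{i+1}$ from $|\sin q_il\eta|\le q_i|\sin l\eta|$. Since $f_l(q_i)\to0$ at fixed $l$, dominated convergence gives $\|\Sigma_{q_i}\|_2\to0$. Choose $i$ such that $|\delta_i|\le\epsilon'$ and both $\|\Sigma_{q_i}\|_2$ and $\|\Sigma_{q_{i+1}}\|_2$ are below $\epsilon$.

Starting from $n=0$, repeatedly add $q_i$ or $q_{i+1}$ to $n$, choosing the one whose error has sign opposite to the accumulated error (either one at the start). This keeps $\dz{n\alpha}\le|\delta_i|$. Because $\Sigma_{n+n'}(\kappa)=\Sigma_n(\kappa)+\Sigma_{n'}(\kappa+n\phi)$, each addition changes $\|\Sigma_n\|_2$ by less than $\epsilon$. By Eq.~(\ref{window}) and induction, $\|\Sigma_n\|_2<\epsilon$ along the whole sequence. Its gaps are bounded, so $\sup_n\|\Sigma_n\|_2<\infty$.

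Finally, average $\|\Sigma_n\|_2^2=\frac12\sum_lf_l(n)^2$ over $n$. The mean of $\sin^2nl\eta$ is $1/2$, and Fatou's lemma gives ${\cal S}(\rho)\le\sup_n\|\Sigma_n\|_2^2<\infty$. \hfill$\square$

Let us now return to the plane. Localization along $x$ at each $\theta$ would not by itself trap the walker, since eigenvalues varying with $\theta$ would cause motion along $y$. The eigenvalues in Eq.~(\ref{eigenvalues}), however, are the same for all $\theta$.

{\it Proof of Theorem 1.--} (i) If the walker starts at the origin with coin state $v$, the Fourier transform of its state after applying $\hat W^t$ is
\begin{equation}
Ce^{ik\sigma_z}\,Ce^{i(k+\eta)\sigma_z}\cdots Ce^{i[k+(t-1)\eta]\sigma_z}\,v .
\label{product}
\end{equation}
The amplitude at the origin is the average over $k$ and $\theta$. The matrix in Eq.~(\ref{product}) lies in $SU(2)$. Its off-diagonal entries are odd in $\theta$, because $\theta\to-\theta$ amounts to conjugation by $\sigma_z$. Its average is therefore ${\rm diag}(\bar g_t,g_t)$, with $g_t=\bra{0,0,1}\hat W^t\ket{0,0,1}$. Hence $P(t)=|g_t|^2$ for every $v$, which proves the independence of the coin state noticed in Ref.~\cite{DP}.

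For $\beta=0$ and $\rho<1$, Theorem 2 gives
\begin{align}
\bra{0,1}\hat W_C^{2n}\ket{0,1}&=(-e^{-i\eta})^n\sum_m|j_m|^2e^{-imn\phi}\nonumber\\
&=(-e^{-i\eta})^n\av{e^{i\Sigma_n}}.
\label{fiber}
\end{align}
Here we used Parseval's identity, $j_{-m}=j_m$, and $\Sigma_n(\kappa+\eta)=h(\kappa+n\phi)-h(\kappa)$. With $\Sigma_n$ given by the first line of Eq.~(\ref{sigma}), the first and last expressions are continuous in $\phi$. They agree on a dense set, and so for all $\phi$. Since $\av{e^{i\Sigma_n}}$ is real, integration over $\theta$ proves (i).

(ii) We use Wiener's theorem in the following form~\cite{Wiener}. If a unitary $\hat W$ has eigenprojections $\hat\Pi_\lambda$, and $\hat Q$ is a projector of finite rank, then
\begin{equation}
\lim_{T\to\infty}\frac1T\sum_{t=1}^T\|\hat Q\hat W^t\psi\|^2=\sum_\lambda\|\hat Q\hat\Pi_\lambda\psi\|^2.
\label{wiener}
\end{equation}
Let $\alpha$ be irrational. For any $\xi\in L^2(I)$, the vector $\xi(\theta)\Psi_{m,\pm}(\theta)$ is an eigenvector of $\hat W$. By Theorem 2, these vectors span all states supported on $\theta\in I$. Conversely, an eigenvector of $\hat W$ is, for almost every $\theta$, either zero or an eigenvector of $\hat W_C$. It therefore vanishes almost everywhere outside $I$. Thus $\sum_\lambda\hat\Pi_\lambda$ is the projector onto $\theta\in I$.

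Let $\hat Q$ project onto $|{\bf r}|\le R$ in Eq.~(\ref{wiener}), and let $R\to\infty$. As $\theta$ is uniformly distributed in the initial state, we get ${\cal T}=|I|/2\pi$, which is Eq.~(\ref{trapped}). Next take $\psi=\ket{0,0,1}$ and let $\hat Q$ project onto $\psi$. By Eq.~(\ref{weights}), $\bra\psi\hat\Pi_{\lambda_{m,\pm}}\ket\psi=w_m/2$, so the time average of $|g_t|^2$ is $\frac12\sum_mw_m^2$. Restricting to even times doubles it and gives Eq.~(\ref{limit}). The positivity criterion follows from $\sum_mw_m={\cal T}$.

If $\beta=0$, the initial state is arbitrarily close to a finite sum of eigenvectors. The weight of such a sum outside a large disk is small uniformly in time, which gives the last claim. If $\alpha$ is rational, Eq.~(\ref{vdc}) below shows that $g_t\to0$. Then Eq.~(\ref{wiener}) implies that the initial state is orthogonal to all eigenvectors, so ${\cal T}=\bar P_\infty=0$.

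(iii) Let $\alpha=p/q$, for the moment with any $q\ge1$. Write $n=Mq+r$ with $0\le r<q$, and set $\varrho=\rho^q$. From $\prod_{s=0}^{q-1}(1-ze^{is\phi})=1-z^q$ we obtain
\begin{equation}
e^{i\Sigma_n(\kappa)}=e^{-2iM\gamma_\varrho(q\kappa)}\,e^{i\Sigma_r(\kappa)}.
\end{equation}
With $X=\cos\kappa-\varrho$ and $\Delta=X^2+\sin^2\kappa\le4$, we have $1-\varrho^2=\Delta+2\varrho X$ and
\[
\gamma_\varrho'(\kappa)=\frac{\varrho X}{\Delta},\qquad
\gamma_\varrho''(\kappa)=-\frac{\varrho(1-\varrho^2)\sin\kappa}{\Delta^2}.
\]
Where $|\gamma_\varrho'|\le\varrho/4$, we have $|X|\le\Delta/4$. It follows there that $1-\varrho^2\ge\Delta/2$ and $\sin^2\kappa\ge3\Delta/4$, so that $|\gamma_\varrho''|\ge\varrho/5$. Moreover, $\gamma_\varrho'$ is monotone on $[0,\pi]$ and on $[\pi,2\pi]$. Each half-period thus splits into at most three intervals, on which either $|\gamma_\varrho'|\ge\varrho/4$ or $|\gamma_\varrho''|\ge\varrho/5$.

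We apply van der Corput's lemma~\cite{Stein} on each of them. It states that if $|\varphi^{(\nu)}|\ge\Lambda$ on an interval, with $\nu=2$, or with $\nu=1$ and $\varphi'$ monotone, then $|\int e^{i\varphi}G|\le{\rm const}\cdot\Lambda^{-1/\nu}(\sup|G|+\int|G'|)$. Here $G=e^{i\Sigma_r}$. Since $1+2\gamma_\rho'$ is the Poisson kernel, $\int_0^{2\pi}|G'|\le4\pi q$. Together with the trivial bound, this gives, uniformly in $0<\rho<1$,
\begin{equation}
|\av{e^{i\Sigma_n}}|\le K_q\min\{1,(M\rho^q)^{-1/2}\}.
\label{vdc}
\end{equation}

Now let $q\ge3$ and write $A_n=\frac2\pi\int_0^1\av{e^{i\Sigma_n}}(1-\rho^2)^{-1/2}d\rho$. The range $\rho\ge1/2$ contributes $O(M^{-1/2})=o(M^{-1/q})$. In the remaining range we put $\rho=zM^{-1/q}$. At fixed $z$, we have $M\gamma_\varrho(q\kappa)\to z^q\sin q\kappa$ and $\Sigma_r\to0$, so $\av{e^{i\Sigma_n}}$ tends to the Bessel function $J_0(2z^q)$. Equation~(\ref{vdc}) provides an integrable majorant, proportional to $\min\{1,z^{-q/2}\}$. Hence
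\[
M^{1/q}A_n\to\frac2\pi\int_0^\infty\!J_0(2z^q)\,dz=\frac{2\,\Gamma(1+\frac1{2q})}{\pi\,\Gamma(1-\frac1{2q})}.
\]
The last step uses $\int_0^\infty s^{\mu-1}J_0(s)ds=2^{\mu-1}\Gamma(\frac\mu2)/\Gamma(1-\frac\mu2)$ at $\mu=1/q$. As $M\sim t/(2q)$, Eq.~(\ref{rational}) follows. \hfill$\square$

The solution also indicates which phases trap best. Since ${\rm Re}\,j_0=\av{\cos h}\ge1-{\cal S}/4$, the eigenvectors are narrow when the denominators $\sin l\eta$ stay away from zero. This favors badly approximable $\alpha$. Indeed, the numerical optimum $19/50$ of Ref.~\cite{DP} lies within $0.002$ of the golden-mean value $(3-\sqrt5)/2$. We have not proved that the latter maximizes $\bar P_\infty$.

In a real device the coins will not be exact Hadamard gates. Systematic errors of this kind can be treated together with higher dimensions. Consider the walk on $\mathbb Z^N$ with step
\begin{equation}
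\hat U_t=\hat S_NC_N\cdots\hat S_2C_2\,\hat S_1\hat P_\phi(t)C_1,
\end{equation}
where $\hat S_i$ shifts along axis $i$. The coins $C_i$ are arbitrary, and dropping global phases we take them in $SU(2)$. The reduction in Eq.~(\ref{static}), now conjugating by $C_1$, leads to $\hat W_C$ with
\[
C(\theta)=C_1e^{i\theta_N\sigma_z}C_N\cdots e^{i\theta_2\sigma_z}C_2 .
\]
Its entries $a(\theta)$ and $b(\theta)$ are trigonometric polynomials in the transverse momenta.

{\it Theorem 3.--} If $\beta=0$ and $b(\theta)$ is not identically zero, then $\sup_t\sum_{|{\bf r}|>R}{\cal P}_t({\bf r})\to0$ as $R\to\infty$. If $\max_\theta|a(\theta)|<e^{-\beta}$, there are $K,\mu>0$ such that
\begin{equation}
\sup_t{\cal P}_t({\bf r})\le Ke^{-\mu|{\bf r}|}.
\label{exponential}
\end{equation}

{\it Proof.--} A nonzero trigonometric polynomial vanishes only on a null set. In the first case, therefore, $|a(\theta)|<1$ almost everywhere, and the proof of Theorem 1(ii) applies. In the second case, write
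\[
h(\kappa-\eta)=\sum_{l\ge1}\frac{(a\zeta e^{-i\eta})^l+(\bar a\zeta^{-1}e^{i\eta})^l}{2l\sin l\eta}.
\]
This series and the factor in Eq.~(\ref{first}) continue analytically to a complex neighborhood of the real $(k,\theta)$ torus. The two vectors $\Psi_{0,\pm}$, transformed back to $\mathbb Z^N$, are thus bounded by a constant times $e^{-2\mu|{\bf r}|}$ for some $\mu>0$.

Translating an eigenvector by $m$ sites along the first axis multiplies its eigenvalue by $e^{-im\eta}$. The eigenvalues of $\hat W_C$ are simple, so these translates of $\Psi_{0,\pm}(\theta)$ are the $\Psi_{m,\pm}(\theta)$ up to phases. Transverse translations multiply them by the Fourier basis in $\theta$. The lattice translates of $\Psi_{0,\pm}$ therefore form an orthonormal eigenbasis. Expanding in it bounds the amplitude at ${\bf r}$, at any time, by a constant times $\sum_{{\bf r}'}e^{-2\mu|{\bf r}-{\bf r}'|-2\mu|{\bf r}'|}=O(e^{-\mu|{\bf r}|})$. \hfill$\square$

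For Hadamard coins, the coefficient of $e^{i(\theta_2+\dots+\theta_N)}$ in $b$ has modulus $2^{-N/2}$. For almost every $\phi$, one qubit and one phase gate thus trap the walker completely in any dimension. For $N=2$, let the diagonal entries of $C_i$ have modulus $\cos\tau_i$, with $\tau_i\in[0,\pi/2]$. Then $\max|a|=\cos(\tau_1-\tau_2)$. When $\beta=0$, any imbalance $\tau_1\ne\tau_2$ gives the exponential bound in Eq.~(\ref{exponential}). This proves, for such fields along an axis, the trapping by unequal coins suggested by the simulations of Ref.~\cite{Bru}.

It is instructive to compare this with the two-dimensional Hadamard walk, where $|a|$ reaches 1 at $\theta=0,\pi$. The width of the distribution then grows without bound, even when the trapping is complete. Let $V(t)=\sum_{\bf r}x^2{\cal P}_t({\bf r})$.

{\it Theorem 4.--} For the walk of Theorem 1, $V(t)\ge t^{3/2}/2$ for every $\phi$. If $\inf_{l\ge1}l\dz{l\alpha}>0$, as for the golden mean, then also $V(t)=O(t^{3/2})$.

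{\it Proof.--} Reaching $|x|=t$ requires that the direction along $x$ never changes. At fixed $\theta$ this has probability $\cos^{2t-2}\theta$, whose average is $\binom{2t-2}{t-1}4^{1-t}\ge1/(2\sqrt t)$. This gives the lower bound.

For the upper bound, fix $\theta$ with $\rho<1$. Let $B(k)$ be the matrix whose columns are the Fourier transforms of $\Psi_{0,\pm}$ in the original gauge. It is unitary, because the translates of these vectors are orthonormal. The eigenvalue equation reads $Ce^{ik\sigma_z}=B(k)\Omega B(k+\eta)^\dagger$, with $\Omega={\rm diag}(\lambda_{0,+},\lambda_{0,-})$. The product in Eq.~(\ref{product}) therefore telescopes to $B(k)\Omega^tB(k+t\eta)^\dagger v$. Differentiating in $k$ and using Eq.~(\ref{weights}), we bound the second moment at this $\theta$ by
\begin{align}
4\av{{\rm Tr}\,B'^\dagger B'}&=4\sum_m[m^2+(m+1)^2]|j_m|^2\nonumber\\
&=4+8\av{h'^2}=4+4\sum_{l\ge1}\frac{\rho^{2l}}{\sin^2l\eta}.
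\label{moment}
\end{align}
By assumption, the points $l\alpha$ with $0\le l\le n$ are separated modulo 1 by at least ${\rm const}/n$. Hence $\sum_{l=1}^n\sin^{-2}l\eta=O(n^2)$. Summation by parts then bounds Eq.~(\ref{moment}) by $K(1-\rho^2)^{-2}=K\sin^{-4}\theta$. Since also $|x|\le t$,
\[
V(t)\le\int_0^{2\pi}\frac{d\theta}{2\pi}\min\{t^2,K\sin^{-4}\theta\}=O(t^{3/2}).\quad\square
\]

For these phases, the growing width comes from a tail whose weight tends to zero. A large return probability, as reported in Ref.~\cite{DP}, is therefore compatible with the spreading that Ref.~\cite{Bru} traced to conical intersections.

Let us now turn to experimental tests. The optical loop with a programmable phase modulator proposed in Ref.~\cite{DP} needs no further element, and the regime of Eq.~(\ref{exponential}) is reached by detuning one of its two coins. No finite run can distinguish a rational phase from a sufficiently close irrational one, since the states for $\phi$ and $\phi'$ differ in norm by at most $|\phi-\phi'|t(t+1)/4$. Equation~(\ref{exact}), however, holds at every time and can be compared with data directly. For instance, it predicts $P(2)=1/4$ and $P(4)=(3-2\cos\phi)^2/64$. Small denominators are the natural place to look for the decay in Eq.~(\ref{rational}), whose exponent is $2/3$ for $\phi=2\pi/3$.

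We have solved the alternate quantum walk with a time-dependent phase along one axis. The localization-like effect of Ref.~\cite{DP} is complete and permanent for almost every phase, partial for $0<\beta<\infty$, and transient for rational phases. For almost every phase it persists under systematic coin errors and in higher dimensions. The same solution determines the spectral type of the one-dimensional electric walk for every irrational field. Our reduction relies on the conservation of the transverse momentum and on a phase exactly linear in time. It does not cover nonzero phases on both axes or randomly fluctuating phases.

\end{document}
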